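\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\fB}{\mathsf B}
\newcommand{\wdp}{\mathbf p}
\newcommand{\wdq}{\mathbf q}
\newcommand{\wdc}{\mathbf c}
\newcommand{\wdb}{\mathbf b}
\newcommand{\pos}{\operatorname{pos}}
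\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{Cyclic Reduction of Positive Braids\\
and the Existence of Isolating Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c$ be a simple closed curve on a marked surface $S$. For
$G=\mathrm{PGL}_n$, Schrader and Shapiro found a cluster of the moduli space
of $G$-local systems on $S$ in which the traces of the holonomy along $c$ are
the Hamiltonians of the open Coxeter--Toda chain. We prove that such an
isolating cluster exists only in type $A$. For every other simple group, not
even a rational Poisson map turns the traces into the Toda Hamiltonians. This
follows from a criterion for the cluster variety of an arbitrary pair of cyclic
positive words with full support, such as a double Bruhat cell modulo the
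Cartan subgroup. Its class functions can be mutated into the Toda Hamiltonians
if and only if both words can be brought to Coxeter words by cyclic shifts,
braid moves and contractions $ii\to i$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $G$ be a complex simple group of adjoint type, with rank $r$, maximal torus
$H$ and Weyl group $W$. Class functions commute for the standard Poisson--Lie
structure on $G$. They therefore define a Hamiltonian system on the quotient
$G^{u,v}/\operatorname{Ad}H$ of each double Bruhat cell \cite{Res03}. When $u$
and $v$ are Coxeter elements, the quotient has dimension $2r$, and the system is
the open Coxeter--Toda chain \cite{HKKR00}. The chains for different Coxeter
elements are related by cluster transformations \cite{GSV11,Lin24}.

The opposite extreme $u=v=w_0$ occurs in higher Teichm\"uller theory. Let
$\Pc_{G,S}$ be the cluster Poisson variety of framed $G$-local systems with
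pinnings on a marked surface $S$ \cite{FG06a,GS19}. Enclosing a simple closed
curve $c$ in a cylinder made of two triangles identifies the traces of the
holonomy along $c$ with the class functions on
$G^{w_0,w_0}/\operatorname{Ad}H$. Both the modular functor conjecture of
Fock--Goncharov \cite{FG09} and the conjecture of Frenkel--Ip on tensor products
of positive representations \cite{FI14} concern the diagonalization of the
quantized traces.

Schrader and Shapiro \cite[Section~1]{SS17} separated this task into an
algebraic problem and an analytic one. The algebraic problem is to transform the
traces into the Hamiltonians of a known integrable system. They solved it for
$G=\mathrm{PGL}_n$ by mutating to a cluster in which the traces involve only $2r$
variables and are the Coxeter--Toda Hamiltonians. These \emph{isolating
clusters} underlie their proof of the algebraic modular functor conjecture in
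type $A$ \cite{SS25}. The moduli spaces, the positive representations and the
Toda chain all exist in every Dynkin type, which leaves the question of whether
isolating clusters do too. We answer this question.

\subsection{Main results}

A word in the vertices of the Dynkin diagram is \emph{full} if every vertex
occurs in it. It is a \emph{Coxeter word} if every vertex occurs exactly once. A
word \emph{reduces} to another if it can be changed into it by cyclic shifts,
braid moves and contractions $ii\to i$.

Two full words $\wdp,\wdq$ define a cluster Poisson variety $\Xc(\wdp,\wdq)$ of
flag configurations on an annulus (Definition~\ref{def:X}). The conjugacy class
of the holonomy gives a map
\[
 \chi:\Xc(\wdp,\wdq)\longrightarrow H/W .
\]
For reduced words, $\Xc(\wdp,\wdq)$ is birational to a double Bruhat cell modulo
$H$. For Coxeter words $\wdc,\wdc'$ it is the Toda phase space, and the
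components of $\chi$ are the Toda Hamiltonians.

A \emph{Toda map} is a dominant rational map $\phi$ to some $\Xc(\wdc,\wdc')$
such that $\chi\circ\phi=\chi$. A seed is \emph{isolating} if it contains a
Coxeter--Toda quiver as a full subquiver and the projection to the coordinates
of this subquiver is a Toda map.

\begin{theorem}\label{thm:main}
For full words $\wdp,\wdq$, the following conditions are equivalent.
\begin{enumerate}
\item Both $\wdp$ and $\wdq$ reduce to Coxeter words.
\item $\Xc(\wdp,\wdq)$ has an isolating seed.
\item $\Xc(\wdp,\wdq)$ has a Toda map that is Poisson.
\item $\Xc(\wdp,\wdq)$ has a Toda map that commutes with the twists along the
core of the annulus \textup{(Definition~\ref{def:twist})}.
\end{enumerate}
\end{theorem}

Here is the plan of the proof. Each step of a reduction is realized by
mutations. A contraction costs one mutation, and the mutated vertex is never
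used again. This gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is formal.
The Hamiltonian flows of class functions are the twists, which gives
(3)$\Rightarrow$(4).

The main point is (4)$\Rightarrow$(1). A Toda map provides, for each root
$\alpha$, a twist coordinate $f$ of weight $\alpha$. If $w\in W$ negates
$\alpha$, then the monodromy $w$ of the eigenvalues of the holonomy inverts $f$,
up to a function of the eigenvalues. It therefore exchanges the zeros and the
poles of $f$. We restrict $f$ to a suitable subvariety of a flag variety of type
$B_2$, $G_2$ or $D_4$. There the exchange forces $\alpha$ to be twice a weight,
which is false.

\begin{example}
In type $A_2$, the longest element reduces by $121\to211\to21$. In type $B_2$,
the only words obtainable from $1212$ are $1212$ and $2121$. Thus
$G^{w_0,w_0}/\operatorname{Ad}H$ has an isolating seed in the first case. In the
second case it has none in its entire mutation class.
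\end{example}

\subsection{Isolating clusters on surfaces}

Call an oriented simple closed curve $c\subset S$ \emph{admissible} if every
component of $S\setminus c$ contains a marked point or a puncture, and no
component is a once-punctured disk. Let $\chi:\Pc_{G,S}\to H/W$ be the class of
the holonomy along $c$. Toda maps and isolating seeds of $\Pc_{G,S}$ are defined
with respect to this map.

\begin{theorem}\label{thm:surface}
For an admissible curve $c$ on a marked surface $S$, the following conditions
are equivalent.
\begin{enumerate}
\item $G$ has type $A$.
\item $\Pc_{G,S}$ has an isolating seed.
\item $\Pc_{G,S}$ has a Toda map that is Poisson.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is due to Schrader--Shapiro
\cite{SS17,SS25}. Our contribution is the converse. It also excludes Toda
variables that are monomials with fractional exponents
(Remark~\ref{rem:fractional}).

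Quantum mutations specialize to classical ones at $q=1$, so quantum isolating
clusters do not exist outside type $A$ either. This applies in particular to the
curve around both punctures of a twice-punctured disk, which governs tensor
products of positive representations. The theorem does not contradict the
conjectures of \cite{FG09,FI14}. It shows that outside type $A$ they cannot be
proved by mutating the traces into the Toda Hamiltonians.

\subsection{Relation with earlier work}

The cluster description of braid moves and of a single contraction is due to
Fock--Goncharov \cite{FG06b}. Mizuno \cite{Miz26} composes these mutations along
a Demazure weave while keeping the contracted vertices in the quiver.
Section~\ref{sec:mutation} uses this procedure for cyclic words. For $w_0$ in
type $A$, such a sequence is constructed in \cite{SS17}.

The reduction of cyclic words is governed by theorems of Geck--Pfeiffer
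\cite{GP00}. It is the combinatorics of the cocenter of the $0$-Hecke algebra
\cite{He15}. Obstructing the triviality of a torsor through the Galois action on
divisors is a method of Colliot-Th\'el\`ene--Sansuc \cite{CS87}. Related lattice
arguments are used in \cite{CKPR11} to study the rationality of generic
conjugacy classes. The non-rationality proved there does not cover types $C$ and
$G_2$, whereas the obstruction below does.

\section{Basic setup}

\subsection{Algebraic groups and flags}

Let $B_\pm$ be opposite Borel subgroups with $B_+\cap B_-=H$. Let $I$ index the
simple roots $\alpha_i$. We fix root subgroups $x_i:\mathbb G_a\to B_+$ and
$y_i:\mathbb G_a\to B_-$ coming from a pinning. The fundamental coweights
$\omega_i^\vee$ identify $H$ with $\Gm^I$, and $\omega_j^\vee(a)$ commutes with
$x_i$ and $y_i$ for $j\ne i$. We write $\chi:G\to H/W$ for the adjoint quotient.

Put $\Bc^\pm=G/B_\pm$. The relative position of two flags of the same sign is
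given by
\[
 \pos(aB_\pm,bB_\pm)=w\quad\Longleftrightarrow\quad a^{-1}b\in B_\pm wB_\pm .
\]
A pair in $\Bc^+\times\Bc^-$ is \emph{opposite} if it lies in the $G$-orbit of
$(B_+,B_-)$. For $K\subset I$, let $L_K\supset H$ be the standard Levi subgroup,
$W_K$ its Weyl group, and $\Bc_K=L_KB_+/B_+$ its flag variety.

\subsection{Cyclic reduction of words}

The \emph{support} of a word is the set of its letters. Reduction does not
change it. A conjugacy class $C\subset W$ is \emph{elliptic} if its elements fix
no nonzero vector of the reflection representation. Let $C_{\min}$ be the set of
its elements of minimal length, and let $\ell(C)$ be this length.

\begin{lemma}\label{lem:GP}
\begin{enumerate}
\item Every full word reduces to a reduced word of an element of $C_{\min}$, for
some elliptic class $C$.
\item If $C$ is elliptic, any two reduced words of elements of $C_{\min}$ reduce
to each other.
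\item If $C$ is elliptic, then $\ell(C)\ge r$ and $\ell(C)\equiv r\pmod 2$. When
$\ell(C)=r$, the words in \textup{(2)} are Coxeter words.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w\to w'$ if $w'$ is obtained from $w$ by conjugations by simple
reflections, none of which increases the length. We use three results of
\cite[Theorems~3.2.9 and~3.2.7, Proposition~3.1.12]{GP00}. For every $w$ there
is a $w'$ of minimal length in its class with $w\to w'$. For elliptic $C$ we
have $w\to w'$ for all $w,w'\in C_{\min}$. A class is elliptic if and only if it
has an element of minimal length with full support.

Suppose that $s_iws_i\ne w$ and $\ell(s_iws_i)\le\ell(w)$. Then $w$ has a
reduced word that begins or ends with $i$, and a cyclic shift turns it into a
word for $s_iws_i$. This proves (2). By Tits' solution of the word problem, a
non-reduced word admits a contraction after braid moves. Hence any word can be
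shortened unless it is a reduced word of an element of minimal length in its
class. This proves (1). For (3), an elliptic element has full support and
determinant $(-1)^r$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $C_1,C$ be elliptic classes with $\ell(C_1)=r+2$ and $\ell(C)>r$. Then
$w_1\le w$ in the Bruhat order for some $w_1\in(C_1)_{\min}$ and
$w\in C_{\min}$.
\end{lemma}

\begin{proof}
Lusztig attaches to each elliptic class $C$ a unipotent class $\Phi(C)$, of
codimension $\ell(C)$ in $G$ \cite[Theorems~0.4 and~0.7]{Lus11}. By
\cite[Theorem~1.1]{AHN21}, elements $w_1\le w$ as in the statement exist if and
only if $\Phi(C)$ lies in the closure of $\Phi(C_1)$. Here $\Phi(C_1)$ is the
subregular class. Its closure contains every non-regular unipotent class.
\end{proof}

Lemma~\ref{lem:order} is needed for Theorem~\ref{thm:main}, but not for
Theorem~\ref{thm:surface}. See Remark~\ref{rem:longest}.

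\subsection{Quivers and seeds}

A \emph{quiver} $Q$ consists of a vertex set, a subset of frozen vertices, a
skew-symmetrizable exchange matrix $\varepsilon$, and its multipliers. It
defines a torus with coordinates $X_j$ and a log-canonical Poisson bracket
\cite{FG06b}. Mutation at an unfrozen vertex $k$ is the Poisson birational map
\[
 X_k'=X_k^{-1},\qquad
 X_j'=X_j\bigl(1+X_k^{-\operatorname{sgn}\varepsilon_{jk}}\bigr)^{-\varepsilon_{jk}}
 \quad(j\ne k).
\]
A \emph{seed} of a variety is a quiver together with a birational map to its
torus. We consider the seeds obtained from an initial one by mutations.

A full subquiver inherits the exchange matrix and the multipliers. The
projection onto its coordinates is Poisson, and this projection commutes with
mutations at vertices of the subquiver.

\section{Flag configurations on an annulus}

\subsection{Closed flag chains}

\begin{definition}[Variety of closed chains]
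Let $\wdp=p_1\cdots p_m$ have support $K$, and let $g\in L_K$. Define
\[
 Y_g(\wdp)=\bigl\{(\fB^0,\dots,\fB^m)\in\Bc_K^{m+1}\bigm|
 \pos(\fB^{a-1},\fB^a)\in\{e,s_{p_a}\},\ \fB^m=g\fB^0\bigr\}.
\]
Replacing $B_+$ by $B_-$ gives $Y_g^-(\wdp)$.
\end{definition}

These are Lusztig's varieties from \cite{Lus85}. We include a proof of the
properties that we use.

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item Over a dense open subset of $L_K$ that is stable under conjugation, the
$Y_g(\wdp)$ form a smooth projective family of connected varieties of
dimension $m$.
\item Let $t\in H$ be general. At a general point of $Y_t(\wdp)$, consecutive
flags are distinct, and the stabilizer in $H$ of each flag is
$\bigcap_{i\in K}\ker\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Yc\to L_K$ be the total space of the family. The chains form an iterated
$\mathbb P^1$-bundle over $\Bc_K$. For a given chain, $g$ ranges over a coset of
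a Borel subgroup of $L_K$. Thus $\Yc$ is smooth and irreducible of dimension
$\dim L_K+m$. The map $\Yc\to L_K$ is projective. It is surjective because each
fiber contains a constant chain. By generic smoothness, it is smooth over a
dense open set $U$. We take $U$ to be stable under conjugation and to consist of
regular semisimple elements.

Let $t\in H\cap U$. The constant chains in $Y_t(\wdp)$ are those at the flags
$wB_+$ with $w\in W_K$. If $p_a=i$, the chains
\begin{equation}\label{eq:lines}
 \fB^0=\dots=\fB^{a-1}=\fB,\qquad \fB^a=\dots=\fB^m=t\fB,
 \qquad \fB\in w\Bc_{\{i\}},
\end{equation}
form a projective line joining the constant chains at $wB_+$ and $ws_iB_+$. So
all constant chains lie in one component of the fiber. The union of these
components is open and closed in the irreducible variety $\Yc|_U$. This proves
(1).

On the line \eqref{eq:lines} we have $\fB^{a-1}\ne\fB^a$ in general. The image of
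$Y_t(\wdp)$ under any of the projections to $\Bc_K$ is irreducible and contains
$\Bc_{\{i\}}$ for each $i\in K$. Hence $H$ acts on this image with kernel
$\bigcap_{i\in K}\ker\alpha_i$. For a torus acting on an irreducible variety,
the general stabilizer equals the kernel. This proves (2).
\end{proof}

In particular, if no letter of $\wdp$ is repeated, then $Y_t(\wdp)$ has an open
$H$-orbit. The character lattice of this orbit is spanned by the $\alpha_i$ with
$i\in K$.

\subsection{Cyclic double words}

\begin{definition}[Configurations on an annulus]\label{def:X}
Let $\wdp,\wdq$ be full words. We denote by $\Xc(\wdp,\wdq)$ the space of triples
\[
 [g;y;y'],\qquad g\in G\text{ general},\quad y\in Y_g(\wdp),\quad
 y'\in Y_g^-(\wdq),
\]
modulo the simultaneous action of $G$. It is considered up to birational
equivalence. We put $\chi[g;y;y']=\chi(g)$.
\end{definition}

Let $\beta=\beta_1\cdots\beta_n$ be a shuffle of $\wdp$ and $\wdq$. We write the
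letters of $\wdp$ as $i^+$ and those of $\wdq$ as $i^-$, and put $|i^\pm|=i$. Set
$e_{i^+}=y_i(1)$ and $e_{i^-}=x_i(1)$. For $X\in\Tc_\beta:=\Gm^n$, define
\[
 g_k(X)=\prod_{a=1}^k e_{\beta_a}\,\omega^\vee_{|\beta_a|}(X_a),
 \qquad g(X)=g_n(X).
\]
The flag $g_kB_+$ moves only at the letters of $\wdp$, and $g_kB_-$ moves only at
the letters of $\wdq$. So $X$ determines a configuration with holonomy $g(X)$.
Each \emph{cut} $k\in\{0,\dots,n\}$ of $\beta$ selects one flag from each chain.

\begin{lemma}
This construction is a birational map $\Tc_\beta\dashrightarrow\Xc(\wdp,\wdq)$.
\end{lemma}

\begin{proof}
For $g\in H$, the constant chains at $B_+$ and $B_-$ are opposite at every cut.
By Lemma~\ref{lem:Y}, a general configuration is therefore opposite at every cut
and has distinct consecutive flags. Write its pair at the cut $k$ as
$(g_kB_+,g_kB_-)$, with $g_n=gg_0$. Each of $g_0,\dots,g_{n-1}$ is unique up to
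right multiplication by $H$. The element $g_{k-1}^{-1}g_k$ has the form
$y_i(a)h$ or $x_i(a)h$, with $i=|\beta_k|$, $a\ne0$ and $h\in H$.

Fix $j\in I$. Requiring $a=1$ at the letters $j^\pm$ fixes the $j$-th component
of the ambiguity at the cuts just before these letters. Requiring the $j$-th
component of $h$ to be $1$ at all other letters fixes it at the remaining cuts.
The resulting normal form determines $X$ as a rational function of the
configuration.
\end{proof}

Fock and Goncharov attach to $\beta$ a quiver with $n+r$ vertices, obtained by
amalgamating one elementary quiver for each letter \cite{FG06b}. Amalgamating
its two ends gives a quiver $Q(\beta)$ with $n$ unfrozen vertices and torus
$\Tc_\beta$. Rotating $\beta$ only relabels $Q(\beta)$. We use
\cite[Theorem~3.5]{FG06b} in the following form.

\begin{enumerate}[label=\textup{(FG\arabic*)},leftmargin=*]
\item The torus of the quiver with $n+r$ vertices is $H\times\Tc_\beta$. Both its
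projection to $\Tc_\beta$ and the map $(h,X)\mapsto hg(X)h^{-1}$ to $G$, with the
standard Poisson--Lie structure, are Poisson.
\item Suppose $\beta'$ arises from $\beta$ by exchanging adjacent letters of
opposite signs, or by a braid move on consecutive letters of one sign. Then a
sequence of mutations takes $Q(\beta)$ to $Q(\beta')$ and preserves $\chi$.
\item Suppose $\beta_k=\beta_{k+1}$, and let $\beta'$ be the contracted word.
Then $Q(\beta')$ is the full subquiver of $\mu_kQ(\beta)$ on the vertices other
than $k$. The mutation $\mu_k$ followed by the projection to $\Tc_{\beta'}$
preserves $\chi$.
\end{enumerate}

The mutations in (FG2) and (FG3) take place at vertices interior to the modified
subword, so they are compatible with amalgamating the two ends. For example,
(FG3) for the letter $i^-$ is the identity
\[
 x_i(1)\,\omega_i^\vee(X)\,x_i(1)
 =\omega_i^\vee(1+X)\,x_i(1)\,\omega_i^\vee\!\Bigl(\frac{X}{1+X}\Bigr).
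\]
We take $Q(\beta)$ as the initial seed of $\Xc(\wdp,\wdq)$. A
\emph{Coxeter--Toda quiver} is a quiver $Q(\delta)$, where $\delta$ is a shuffle
of two Coxeter words.

\subsection{Twists and Hamiltonian flows}

\begin{definition}[Twist]\label{def:twist}
The twist of $[g;y;y']$ by an element $h$ of the centralizer of $g$ is
$[g;hy;y']$. A general $t\in H$ has centralizer $H$, so the fiber of $\chi$ over
$\chi(t)$ is
\[
 \Xc_t(\wdp,\wdq)=\bigl(Y_t(\wdp)\times Y_t^-(\wdq)\bigr)/H .
\]
Twisting is the action of $H$ on the first factor. A Toda map \emph{commutes
with the twists} if its restriction to $\Xc_t$ is $H$-equivariant for
general $t$.
\end{definition}

For Coxeter words, Lemma~\ref{lem:Y} shows that $\Xc_t(\wdc,\wdc')$ is
birationally a single free $H$-orbit.

For a class function $\varphi$ on $G$, let $\nabla\varphi(g)\in\Lie G$ be its
gradient with respect to the invariant form. It lies in the Lie algebra of the
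centralizer of $g$. For general $t\in H$, the vectors $\nabla\varphi(t)$ span
$\Lie H$. The next statement is the analogue for $\Xc(\wdp,\wdq)$ of Goldman's
description of twist flows \cite{Gol86}.

\begin{proposition}\label{prop:flow}
For a suitable normalization of the invariant form, independent of $\wdp$ and
$\wdq$, the Hamiltonian vector field of $\varphi(g)$ on $\Xc(\wdp,\wdq)$ is the
infinitesimal twist by $\nabla\varphi(g)$.
\end{proposition}

\begin{proof}
Write $\xi=\nabla\varphi(g)=\xi_-+\xi_0+\xi_+$ according to the triangular
decomposition. By \cite{STS85}, the Hamiltonian vector field of $\varphi$ on $G$
is the infinitesimal conjugation by $\frac12(\xi_+-\xi_-)$. This fixes the
normalization. Modulo $G$, it is the same as keeping $g$ fixed and moving $B_+$
and $B_-$ by $\frac12(\xi_--\xi_+)$. This vector is congruent to $\xi/2$ modulo
$\Lie B_+$ and to $-\xi/2$ modulo $\Lie B_-$. Since $\xi$ centralizes $g$, we may
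add $\xi/2$ to both. Thus, modulo $G$, the triple $(g,B_+,B_-)$ moves by applying
$\xi$ to $B_+$ alone.

Now lift the Hamiltonian vector at a general configuration to a tangent vector
that keeps $g$ fixed. Apply (FG1) to each rotation of $\beta$. For each cut $k$
we obtain an element $\zeta_k$ of the Lie algebra of the centralizer of $g$ such
that the two flags at this cut move by $\zeta_k+\xi$ and by $\zeta_k$.
Consecutive cuts share a flag. By Lemma~\ref{lem:Y}(2), this flag has trivial
stabilizer in the centralizer of $g$. Hence all $\zeta_k$ are equal, and
subtracting their common value proves the claim.
\end{proof}

\begin{corollary}\label{cor:equivariant}
A Poisson Toda map on $\Xc(\wdp,\wdq)$ commutes with the twists.
\end{corollary}

\begin{proof}
Such a map intertwines the Hamiltonian vector fields of all class functions. So
it intertwines the actions of $\Lie H$ on general fibers, and $H$ is connected.
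\end{proof}

\section{Mutation sequences along cyclic reductions}\label{sec:mutation}

\begin{proposition}\label{prop:mutation}
Suppose that $\wdp$ and $\wdq$ reduce to $\wdp'$ and $\wdq'$. Let $Q$ be a quiver
that contains $Q(\beta)$ as a full subquiver of unfrozen vertices. Then
mutations at vertices of $Q(\beta)$ lead to a quiver that contains $Q(\beta')$ as
a full subquiver, for a shuffle $\beta'$ of $\wdp'$ and $\wdq'$. In the new seed,
$\chi$ is the pullback of $\chi$ from $\Tc_{\beta'}$.
\end{proposition}

\begin{proof}
The conclusion has the same form as the hypothesis. So it suffices to treat one
step of a reduction, say of $\wdp$. The projection to a full subquiver commutes
with mutations in that subquiver, so we may apply (FG2) and (FG3) inside $Q$.

By (FG2), we can place all letters of $\wdp$ before those of $\wdq$. A cyclic
shift of $\wdp$ is then a rotation of $\beta$ by one letter. A braid move is
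covered by (FG2). A contraction is covered by (FG3), where the mutated vertex
stays in $Q$ but leaves the subquiver.
\end{proof}

\section{The parity obstruction}

In this section $G$ is not of type $A$. Its Dynkin diagram then has a subdiagram
$J$ of type $B_2$, $G_2$ or $D_4$. Let $w$ be the longest element of $W_J$. In
all three cases $w$ acts by $-1$ on the roots and coroots of $L_J$. Choose
$i,j\in J$ with
\[
 \langle\alpha_i,\alpha_j^\vee\rangle=-1,\qquad\text{and put }\alpha=\alpha_i .
\]
Let $G_J$ be the simply connected cover of the derived group of $L_J$. Let
$\dot w\in G_J$ represent $w$. We use the same symbol for its image in $G$.

\subsection{Split words}

Fix an algebraically closed field $F\supset\C$, a point $t\in H(F)$ lying over
the generic point of $H$, and an automorphism $\theta$ of $F$ over $\C$ such that
\[
 \theta(t)=w(t).
\]
The automorphism $\theta$ acts on the $F$-points of every complex variety.

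Let $\wdp$ be a word whose support contains $J$. Write $Y(\wdp)$ for the
$F$-variety $Y_t(\wdp)$. It is smooth, projective and irreducible by
Lemma~\ref{lem:Y}. The map $\sigma(y)=\dot w\,\theta(y)$ on chains satisfies
\[
 \sigma(hy)=w(\theta h)\,\sigma(y)\qquad(h\in H(F)).
\]
In particular it commutes with $t$, so it is a semilinear automorphism of
$Y(\wdp)$.

A rational function $f$ on $Y(\wdp)$ has \emph{weight} $\lambda$ if
$f(hy)=\lambda(h)f(y)$ for $h\in H(F)$. In that case
$f^\sigma:=\theta^{-1}\circ f\circ\sigma$ is a rational function of weight
$w\lambda$.

\begin{definition}[Split word]
The word $\wdp$ is \emph{split} if $Y(\wdp)$ has a rational function $f$ of
weight $\alpha$ such that $ff^\sigma\in F^\times$.
\end{definition}

\begin{lemma}\label{lem:split}
The following hold for words whose supports contain $J$.
\begin{enumerate}
\item A word without repeated letters is split.
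\item A subword of a split word is split.
\item If $\wdp$ reduces to $\wdp'$, then $\wdp$ is split if and only if $\wdp'$
is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The open orbit carries a nonzero function $f$ of weight $\alpha$. The product
$ff^\sigma$ has weight $0$, so it is constant.

(2) It suffices to delete one letter from a split word $\wdp$. Call the result
$\wdp'$. Repeating a flag embeds $Y(\wdp')$ in $Y(\wdp)$. By Lemma~\ref{lem:Y},
the image is a prime divisor $D$, also when the support becomes smaller. It is
stable under $H$ and $\sigma$. Hence $f$ and $f^\sigma$ have the same order along
$D$. Their product is constant, so this order is $0$. The restriction of $f$ to
$D$ is therefore defined and nonzero, and it has the required properties.

(3) A cyclic shift gives the isomorphism
$(\fB^0,\dots,\fB^m)\mapsto(\fB^1,\dots,\fB^m,t\fB^1)$. A braid move gives a
birational map, because a chain of reduced type with distinct consecutive flags
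is determined by its ends. A contraction gives a surjection
$Y(\wdp)\to Y(\wdp')$ that forgets one flag. All these maps commute with $H$ and
$\sigma$, so $f$ can be pulled back along them. The remaining direction for a
contraction follows from (2).
\end{proof}

\subsection{Three basic cases}

If $J$ has type $B_2$, put $v=w$. Otherwise $G_J$ has an orthogonal fundamental
representation $V$, of dimension $7$ in type $G_2$ and of dimension $8$ in type
$D_4$. Label the corresponding vertex by $1$, and put $v=ws_1$. In all cases let
$\wdb$ be a reduced word of $v$. Its support is $J$. Define
\[
 \overline Y=\{\fB\in\Bc_J\mid\pos(\fB,t\fB)\le v\}.
\]

\begin{lemma}\label{lem:class-group}
The $F$-variety $\overline Y$ is irreducible and normal, and the restriction map
$\Pic\Bc_J\to\Cl\overline Y$ is surjective. The projection
$Y(\wdb)\to\overline Y$ to the first flag is birational.
\end{lemma}

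\begin{proof}
In type $B_2$ we have $\overline Y=\Bc_J$, and the first assertion is clear.

In the other two types, let $\pi$ be the projection from $\Bc_J$ to the quadric
in $\mathbb P(V)$. It is a Zariski locally trivial bundle of flag varieties. Two
flags have relative position at most $ws_1$ exactly when their images under $\pi$
are orthogonal lines.

Choose weight coordinates $u_k,u_k'$ on $V$, for $1\le k\le4$, in which the
quadratic form is $\sum u_ku_k'$. In type $G_2$ we read $u_4'=u_4$. A lift of the
action of $t$ multiplies $u_k$ by $t_k$ and $u_k'$ by $t_k^{-1}$, with $t_4=1$ in
type $G_2$. The elements $c_k=t_k+t_k^{-1}$ are pairwise distinct, because $t$ is
generic and the weights of $V$ are distinct. Thus $\overline Y=\pi^{-1}(Z)$,
where
\[
 Z=\Bigl\{\ \sum_{k}u_ku_k'=0,\quad\sum_{k}c_ku_ku_k'=0\ \Bigr\}\subset\mathbb P(V).
\]

On the chart $u_1=1$ we can eliminate $u_1'$. What remains is the affine quadric
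\[
 \sum_{k\ge2}(c_k-c_1)u_ku_k'=0 ,
\]
of rank $5$ or $6$. It is normal and has trivial class group
\cite[Exercise~II.6.5]{Har77}. The analogous charts for the coordinates of
nonzero weight cover $Z$, so $Z$ is normal. As a complete intersection of
positive dimension, $Z$ is connected. Hence it is irreducible.

The hyperplane section $Z\cap\{u_1=0\}$ has equations
\[
 u_2u_2'=a\,u_4u_4',\qquad u_3u_3'=b\,u_4u_4'\qquad(a,b\ne0).
\]
Its open subset $u_4u_4'\ne0$ is smooth and irreducible, and the complement has
smaller dimension. Being a complete intersection, the section is therefore
integral. It follows that $\Cl Z$ is generated by the hyperplane class.

Consequently $\overline Y$ is irreducible and normal. Its class group is
generated by $\pi^*\Cl Z$ together with any lifts of generators of the Picard
group of the generic fiber of $\pi$. Both can be taken from $\Pic\Bc_J$.

In all three types, $Y(\wdb)\to\overline Y$ is a surjection between irreducible
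varieties of dimension $\ell(v)$. Its fibers are fibers of a Bott--Samelson
resolution, so they are connected. Hence the map is birational.
\end{proof}

\begin{proposition}\label{prop:basic}
The word $\wdb$ is not split.
\end{proposition}

\begin{proof}
Suppose that it is. By Lemma~\ref{lem:class-group}, we may regard $f$ as a
function on $\overline Y$. Let $D$ be its divisor of zeros, which is stable under
$H$. Since $ff^\sigma$ is constant, the divisor of poles of $f$ is
$\sigma^{-1}D$.

By the same lemma, $D$ is the divisor of a section $s$ of
$\mathcal L|_{\overline Y}$, for a line bundle $\mathcal L$ on $\Bc_J$. Every such
line bundle is defined over $\C$ and is $G_J$-equivariant. Hence $\sigma$ lifts
to $\mathcal L$, and $s^\sigma=\sigma^{-1}\circ s\circ\sigma$ is a section of the
same bundle, with divisor $\sigma^{-1}D$. Since $\overline Y$ is normal and
projective,
\[
 f\in F^\times\cdot\frac{s}{s^\sigma}.
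\]

The divisor $D$ determines $s$ up to a scalar. So $s$ is an eigenvector of the
one-parameter subgroup $\alpha_j^\vee:\Gm\to G_J$, with some weight
$n\in\mathbb Z$. Since $w\alpha_j^\vee=-\alpha_j^\vee$, the section $s^\sigma$ has
weight $-n$. Thus $f$ has even weight for $\alpha_j^\vee$. This contradicts
$\langle\alpha,\alpha_j^\vee\rangle=-1$.
\end{proof}

\subsection{General words}

\begin{proposition}\label{prop:general}
A split full word reduces to a Coxeter word.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:GP}(1) to $\wdb$ inside $W_J$. We obtain a reduced word
$\wdb'$ of an element of minimal length in an elliptic class of $W_J$. By
Proposition~\ref{prop:basic} and Lemma~\ref{lem:split}, the word $\wdb'$ is not
split, and so its length exceeds $|J|$. Its length is also at most $\ell(v)$. The
relevant lengths are as follows.
\[
\begin{array}{c|ccc}
 J&B_2&G_2&D_4\\ \hline
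 \text{lengths of the elliptic classes}&2,\,4&2,\,4,\,6&4,\,6,\,12\\
 \ell(v)&4&5&11
\end{array}
\]
Hence $\wdb'$ has length $|J|+2$.

Append to $\wdb'$ each letter of $I\setminus J$ once. The result is a full word of
length $r+2$, and it is not split by Lemma~\ref{lem:split}(2). It reduces to a
reduced word of an element of $(C_1)_{\min}$, for an elliptic class $C_1$ of $W$.
This last word is not split, so it is not a Coxeter word. By
Lemma~\ref{lem:GP}(3), $\ell(C_1)=r+2$. By Lemma~\ref{lem:GP}(2), no reduced word
of an element of $(C_1)_{\min}$ is split.

Now let $\wdp$ be a split full word. It reduces to a reduced word of an element of
$C_{\min}$, with $C$ elliptic. All reduced words of elements of $C_{\min}$ are
then split. If $\ell(C)>r$, Lemma~\ref{lem:order} shows that one of them contains
a reduced word of an element of $(C_1)_{\min}$ as a subword. This contradicts
Lemma~\ref{lem:split}(2). Therefore $\ell(C)=r$.
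\end{proof}

\begin{remark}\label{rem:longest}
Every reduced word of $w_0$ contains a reduced word of $v$ as a subword. So it is
not split, directly by Proposition~\ref{prop:basic} and
Lemma~\ref{lem:split}(2).
\end{remark}

\subsection{Toda maps give split words}

\begin{proposition}\label{prop:toda-split}
Suppose that $\Xc(\wdp,\wdq)$ has a Toda map $\phi$ that commutes with the twists.
Then $\wdp$ is split for some choice of $(F,t,\theta)$.
\end{proposition}

\begin{proof}
Consider the irreducible variety of pairs $(t,y')$, with $t\in H$ general and
$y'\in Y_t^-(\wdq)$. Let $F$ be an algebraic closure of its function field, and
let $(t,y')$ now denote the tautological $F$-point. The element $\dot w^{-1}$ acts
on this variety. Extending its action from the function field to $F$, we obtain
an automorphism $\theta$ with
\[
 \theta(t)=w(t),\qquad\theta(y')=\dot w^{-1}y' .
\]
For $y\in Y(\wdp)$, conjugating by $\dot w$ gives
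\begin{equation}\label{eq:theta}
 \theta[t;y;y']=[w(t);\theta y;\dot w^{-1}y']=[t;\sigma y;y'] .
\end{equation}

Let $E$ be the open $H$-orbit in the fiber $\Xc_t(\wdc,\wdc')$ of the target of
$\phi$. It is a free orbit. For its points we have
$\theta[t;a;a']=[t;\dot w\theta a;\dot w\theta a']$. Thus $\theta$ preserves $E$,
and
\[
 \theta(h\cdot z)=w(\theta h)\cdot\theta(z)\qquad(h\in H(F),\ z\in E).
\]
Choose a nonzero function $e$ of weight $\alpha$ on $E$. Then
$e^\theta=\theta^{-1}\circ e\circ\theta$ has weight $w\alpha=-\alpha$. So
$ee^\theta$ is a nonzero constant.

The map $y\mapsto[t;y;y']$ sends the generic point of $Y(\wdp)$ to the generic
point of $\Xc(\wdp,\wdq)$. Hence $\psi(y)=\phi[t;y;y']$ is a well-defined rational
map $Y(\wdp)\dashrightarrow E$. It is $H$-equivariant by assumption. Since $\phi$
is defined over $\C$, it commutes with $\theta$. So \eqref{eq:theta} gives
$\psi\circ\sigma=\theta\circ\psi$. The function $f=e\circ\psi$ therefore has
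weight $\alpha$, and $ff^\sigma=(ee^\theta)\circ\psi\in F^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:mutation} gives (1)$\Rightarrow$(2). The projection to a
full subquiver is Poisson, which gives (2)$\Rightarrow$(3).
Corollary~\ref{cor:equivariant} gives (3)$\Rightarrow$(4).

In type $A$, the only elliptic class is the Coxeter class. So (1) always holds
there, by Lemma~\ref{lem:GP}. In the other types, assume (4). By
Propositions~\ref{prop:toda-split} and~\ref{prop:general}, the word $\wdp$ reduces
to a Coxeter word. Acting by $h$ on the second chain is the same as acting by
$h^{-1}$ on the first. So the same argument, with $B_+$ and $B_-$ exchanged,
applies to $\wdq$.
\end{proof}

\section{Application to moduli spaces of local systems}

\subsection{Cutting out a cylinder}

A point of $\Pc_{G,S}$ is a $G$-local system with an invariant flag at each
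puncture, a flag at each boundary marked point, and a pinning for each boundary
arc. The two flags at the ends of a boundary arc are in general position, and the
pinnings over such a pair form an $H$-torsor. Let $\Delta$ be a reduced word of
$w_0$. We use two facts from the construction of Goncharov--Shen \cite{GS19}. For
the second one, see also \cite{IO23}.

\begin{enumerate}[label=\textup{(GS\arabic*)},leftmargin=*]
\item Amalgamating the seeds of the triangles of an ideal triangulation gives a
seed of $\Pc_{G,S}$, and these seeds are mutation equivalent. Gluing boundary arcs
by matching their pinnings is a dominant Poisson map.
\item Let $S$ be an annulus with $a$ and $b$ marked points on its boundary
circles, triangulated by arcs that join the two circles. Then the unfrozen part of
the seed is $Q(\beta)$, for a shuffle $\beta$ of $\Delta^a$ and $\Delta^b$. The
projection to $\Xc(\Delta^a,\Delta^b)$ forgets the pinnings.
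\end{enumerate}

Let $A$ be the annulus with one marked point on each boundary circle. A point of
$\Pc_{G,A}$ consists of $g$, two flags $\fB,\fB'$, and pinnings over $(\fB,g\fB)$
and $(\fB',g\fB')$, modulo $G$. The twist by $h$ acts on $\fB$ and its pinning, and
leaves the other data unchanged.

\begin{lemma}\label{lem:product}
There is a birational map $\Pc_{G,A}\dashrightarrow\Xc(\Delta,\Delta)\times H^2$
that preserves $\chi$, under which the twists act on the first factor only.
\end{lemma}

\begin{proof}
A general pair $(g,\fB)$ is conjugate to a unique pair $(\dot w_0hu,B_+)$ in which
$h\in H$ and $u$ is a unipotent element of $B_+$ with all simple root coordinates
equal to $1$. The conjugating element is also unique. Indeed, by the Bruhat
decomposition, a unique unipotent element of $B_+$ conjugates $g$ into
$\dot w_0B_+$. Conjugation by $H$ then rescales the simple root coordinates simply
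transitively.

Transporting the standard pinning by this conjugation gives a pinning over
$(\fB,g\fB)$. It depends only on $(g,\fB)$, and it does so $G$-equivariantly. Its
ratio with the given pinning is an element of $H$ that is invariant under twists.
The same construction applies to $\fB'$.
\end{proof}

\begin{lemma}\label{lem:flow-P}
On $\Pc_{G,A}$, the Hamiltonian vector field of $\varphi(g)$ is the infinitesimal
twist by $\nabla\varphi(g)$.
\end{lemma}

\begin{proof}
Glue a triangle to each boundary arc of $A$, and forget the remaining pinnings. By
(GS1) and (GS2), this is a dominant Poisson map
\[
 \Pc_{G,A}\times\Pc_{G,\triangle}\times\Pc_{G,\triangle}
 \dashrightarrow\Xc(\Delta^2,\Delta^2).
\]
It commutes with twists. By Proposition~\ref{prop:flow}, the two vector fields in
the statement, extended by zero to the triangles, have the same image.

Fix general points of the two triangle factors. The resulting map on $\Pc_{G,A}$ is
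generically injective, because the new flag of each triangle determines the
pinning along which it was glued. So this map is an immersion at a general point,
and the two vector fields agree.
\end{proof}

\subsection{Non-existence of isolating clusters}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Since $c$ is admissible, there is an ideal triangulation in which $c$ is the core
of a cylinder formed by two triangles \cite{SS25}. By (GS2), the corresponding seed
contains a quiver $Q(\beta)$ of $\Xc(\Delta,\Delta)$, and $\chi$ factors through its
coordinates. In type $A$, the word $\Delta$ reduces to a Coxeter word. So
Proposition~\ref{prop:mutation} gives (1)$\Rightarrow$(2). The implication
(2)$\Rightarrow$(3) holds as before.

Assume (3). Let $S'$ be the disjoint union of the other triangles. Composing the
given map with the gluing map, we obtain a Poisson Toda map on
$\Pc_{G,A}\times\Pc_{G,S'}$. By Lemma~\ref{lem:flow-P} and
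Proposition~\ref{prop:flow}, it commutes with the twists of the first factor. By
Lemma~\ref{lem:product}, its source is birational to
\[
 \Xc(\Delta,\Delta)\times\bigl(H^2\times\Pc_{G,S'}\bigr),
\]
with the twists acting on $\Xc(\Delta,\Delta)$ only.

Fix a general complex point of $H^2\times\Pc_{G,S'}$. We obtain a rational map
$\Xc(\Delta,\Delta)\dashrightarrow\Xc(\wdc,\wdc')$ that preserves $\chi$ and
commutes with the twists. It is dominant, since a general fiber of $\chi$ on the
target has an open twist orbit. If $G$ were not of type $A$,
Proposition~\ref{prop:toda-split} would show that $\Delta$ is split. This
contradicts Remark~\ref{rem:longest}.
\end{proof}

\begin{remark}[Fractional exponents]\label{rem:fractional}
In a positive representation, cluster variables can be raised to fractional
powers. This gives no further Toda maps. Suppose that algebraically independent
monomials with rational exponents in some seed define a point $Y\in\Tc_\delta$,
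and that $\chi(Y)$ is the class of the holonomy. Changing the branches of the
roots replaces $Y$ by $\zeta Y$, for a constant $\zeta\in\Tc_\delta$ with
$\chi(\zeta Y)=\chi(Y)$.

Let $Y_{k^+}$ and $Y_{k^-}$ be the coordinates at the letters $k^+$ and $k^-$ of
$\delta$. Expand the trace of $g(Y)$ in an irreducible representation with regular
highest weight $\lambda$. Let $M$ be the monomial coming from the highest weight
vector. The monomials $M$, $M/Y_{k^-}$ and $M/(Y_{k^+}Y_{k^-})$ occur with
coefficients $1$, $\langle\lambda,\alpha_k^\vee\rangle$ and $1$. Each of them is
fixed by $\zeta$, so $\zeta=1$. Hence the exponents are integers, and
Theorem~\ref{thm:surface} applies.
\end{remark}

\section{Examples}

For $G=\mathrm{PGL}_n$, the variety $Y_t(\Delta)$ is birational to the flag
variety. Let $u_1,\dots,u_n$ be the coordinates of the line of the flag in an
eigenbasis of $t$. The functions $u_k/u_l$ realize all roots as weights, and $W$
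permutes them as it permutes the roots. In particular, an element that negates a
root inverts the corresponding function up to a constant.

For $G=\mathrm{PSp}_4$, let $u_1,u_2,u_1',u_2'$ be the coordinates of the line, of
weights $\epsilon_1,\epsilon_2,-\epsilon_1,-\epsilon_2$. The element $w=-1$
exchanges $u_k$ and $u_k'$ up to scalars. So it inverts $u_k/u_k'$ up to a
constant, and this function has the long root $2\epsilon_k$ as its weight. For the
short root $\epsilon_1-\epsilon_2$, the natural candidate is $f=u_1/u_2$. Up to a
constant,
\[
 ff^\sigma=\frac{u_1u_1'}{u_2u_2'} .
\]
This function is invariant under twists but is not constant.
Proposition~\ref{prop:basic} says that no other choice of $f$ removes the defect.

Finally, the proof of Proposition~\ref{prop:general} identifies full words of the
least possible length $r+2$ that do not reduce to Coxeter words. If
$J=\{1,2\}$ has type $B_2$ or $G_2$, start with $1212$. If $J$ has type $D_4$ with
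central vertex $2$, start with $212324$. In both cases append each remaining letter
once, and call the result $\wdp$. For a Coxeter word $\wdc$, the quiver of
$\Xc(\wdp,\wdc)$ has only two more vertices than a Coxeter--Toda quiver. By
Theorem~\ref{thm:main}, no seed in its mutation class is isolating.

\end{document}
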